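# Universal Raman Line Shape of a Weakly Coupled Two-Layer Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the low-energy $A_{1g}$ Raman spectrum of a Heisenberg bilayer at weak interlayer exchange $J_2$, for any spin and without a $1/S$ expansion. The result is a closed formula that includes final-state interactions. Its shape depends only on $\epsilon=\Delta/8\pi\rho$, where $\Delta$ is the optical magnon gap and $\rho$ is the stiffness of one layer. Two optical magnons form a resonance at $2\Delta-4\sqrt e\,\Delta\,e^{-1/\epsilon}e^{i\pi/4}$, so its half-width equals its binding energy. The line is a Lorentzian in the logarithm of the distance from threshold, and it keeps this shape for resonant light. Throughout the Néel phase, the low-frequency intensity is proportional to $\Omega^3$, with a coefficient fixed by thermodynamic derivatives. This excludes the linear law found in the ladder approximation. At weak coupling the coefficient is of first order in $J_2$, whereas linear spin-wave theory makes it second order.

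## I. Introduction

Two antiferromagnetic planes joined by an exchange $J_2$ have an acoustic magnon branch and an optical branch with a gap $\Delta$. This structure occurs in $\mathrm{YBa_2Cu_3O_{6+x}}$ (YBCO) and in $\mathrm{Sr_3Ir_2O_7}$. Fully symmetric ($A_{1g}$) Raman scattering is a natural probe of $J_2$, because the Loudon–Fleury theory [1] gives no such signal for an isolated Heisenberg plane.

Morr, Chubukov, Kampf and Blumberg [2] worked out this signal in spin-wave theory. For free magnons they found an $\Omega^3$ continuum and a step at $\Omega=2\Delta$. A ladder summation at leading order in $1/S$ turned the continuum into a linear one and produced a very narrow peak exponentially close to $2\Delta$. They estimated $J_2\approx0.1J_1$ for YBCO, where $J_1$ is the in-plane exchange.

Neutron scattering subsequently found $\Delta\approx70$ meV [3], and Millis and Monien computed the quantum correction to the gap with Schwinger bosons [4]. Li *et al.* assigned an $A_{1g}$ feature of $\mathrm{Sr_3Ir_2O_7}$ to optical magnon pairs [5]. Their calculation omits magnon interactions, which they name as one reason why it misses the low-energy side of the line. The singlet response of the bilayer has also been studied by quantum Monte Carlo, with emphasis on the amplitude mode near the critical point [6]. Field theory has been applied to the $B_{1g}$ spectrum of one plane [7] and to the scalar response of $O(N)$ models, where it gives an $\Omega^3$ onset [8]. We know of no controlled calculation of the bilayer threshold at $S=1/2$.

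In this paper we expand in $\sqrt{J_2/J_1}$ at fixed $S$. Short-distance quantum effects then enter only through the stiffness, velocity and ordered moment of one plane. We obtain three results:

1. The whole spectrum for $\Omega\lesssim\Delta$, including the threshold region, is given by Eq. (18), with a uniform relative error of order $\sqrt{J_2/J_1}$.
2. The peak of Ref. [2] is a resonance whose exponent, prefactor and complex phase are given by Eq. (16). It is about as broad as it is deep.
3. The low-frequency intensity obeys Eq. (19) for every $J_2$ in the Néel phase.

We work at zero temperature. We assume that an isolated plane is Néel ordered and that its long-wavelength physics is described by the usual magnon effective theory [9,10]. The results are asymptotically exact within that theory. They are derivations in its perturbation expansion, not mathematical theorems about the lattice Hamiltonian.

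Section II sets up the effective action. Section III treats non-resonant light, first for free and then for interacting magnons. Section IV covers resonant light, and Sec. V compares with earlier work and gives estimates. The loop calculations and an extension to more layers are in the Appendices.

## II. The Derivation of the Effective Action

On a square lattice with unit spacing and $\mathcal N$ sites per layer, we consider

$$H=J_1\sum_{\langle ij\rangle,l}\mathbf S_{l,i}\cdot\mathbf S_{l,j}+W,\qquad W=J_2\sum_i\mathbf S_{1,i}\cdot\mathbf S_{2,i}.\tag{1}$$

The Loudon–Fleury operator in $A_{1g}$ geometry is proportional to $H-W$. Since $H$ causes no transitions, the intensity is, apart from a constant factor,

$$I(\Omega)=\frac1{\mathcal N}\sum_{\nu}|\langle\nu|W|0\rangle|^2\,\delta(\Omega-E_\nu+E_0^{\rm gs}),\qquad\Omega>0,\tag{2}$$

where $E_0^{\rm gs}$ is the ground-state energy.

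Let $\rho$, $c$ and $M$ be the exact stiffness, spin-wave velocity and ordered moment of an isolated layer. Its staggered spin density is $M\mathbf n_l$ with $\mathbf n_l^2=1$. We reverse the sign of $\mathbf n_2$ and divide lengths by $c$. The leading Euclidean Lagrangian is then that of two coupled sigma models [11]:

$$\mathcal L=\frac\rho2\sum_{l=1,2}(\partial\mathbf n_l)^2+\frac{\rho m^2}{2}(1-\mathbf n_1\cdot\mathbf n_2),\qquad m^2=\frac{2J_2M^2c^2}{\rho}.\tag{3}$$

The last term represents $W$.

We count derivatives and $m$ as order $p$, so that $J_2$ is of order $p^2$. Inversion about a site forbids odd numbers of space derivatives. Time reversal combined with a one-site translation forbids odd numbers of time derivatives. All terms omitted from Eq. (3) are therefore of order $p^4$ or higher. They include $J_2^2$ terms and the coupling between the uniform magnetizations of the layers.

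In $2+1$ dimensions each loop costs one power of $p/\rho$ [10]. Thus the first correction comes entirely from loops of Eq. (3), and unknown constants appear only in the second. We use dimensional regularization, in which $\rho$, $c$ and $M$ keep their physical values and local Jacobians vanish.

To separate the two branches, set $f^2=2\rho$ and

$$\mathbf n_{1,2}=\mathbf n\sqrt{1-\phi^2/f^2}\pm\boldsymbol\phi/f,\qquad\mathbf n^2=1,\quad\mathbf n\cdot\boldsymbol\phi=0.$$

Write $\partial\boldsymbol\phi=D\boldsymbol\phi-(\boldsymbol\phi\cdot\partial\mathbf n)\mathbf n$, where $D\boldsymbol\phi$ is perpendicular to $\mathbf n$. Substitution in Eq. (3) gives, without approximation,

$$\mathcal L=\frac{f^2}2(\partial\mathbf n)^2+\frac12(D\boldsymbol\phi)^2+\frac{m^2}2\phi^2+\frac{(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2}{2(f^2-\phi^2)}-\frac12\left[\phi^2(\partial\mathbf n)^2-(\boldsymbol\phi\cdot\partial\mathbf n)^2\right].\tag{4}$$

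The Raman operator is now simply $\frac12m^2\phi^2$. With $\mathbf n=(\boldsymbol\xi/f,\sqrt{1-\xi^2/f^2})$, the acoustic field $\boldsymbol\xi$ and the optical field $\boldsymbol\phi$ have two components each. Their quartic interaction is

$$\mathcal L_4=\frac1{2f^2}\Big[(\boldsymbol\xi\cdot\partial\boldsymbol\xi)^2+(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2-\phi^2(\partial\boldsymbol\xi)^2+(\boldsymbol\phi\cdot\partial\boldsymbol\xi)^2-(\boldsymbol\xi\times\partial\boldsymbol\xi)\cdot(\boldsymbol\phi\times\partial\boldsymbol\phi)\Big].\tag{5}$$

The action is even in each field separately, so light creates an even number of magnons of each kind.

We define amplitudes as minus the vertices of $\mathcal L$, so that a positive amplitude is attractive. For incoming momenta $k_i$, let $s=-(k_1+k_2)^2$, $t=-(k_1+k_3)^2$ and $u=-(k_1+k_4)^2$. The optical vertex is

$$T_{ab,cd}=(s\,\delta_{ab}\delta_{cd}+t\,\delta_{ac}\delta_{bd}+u\,\delta_{ad}\delta_{bc})/f^2.\tag{6}$$

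Light couples to the scalar channel $T=\frac12\sum_{a,c}T_{aa,cc}$, with $s=\Omega^2$. In this channel the mixed terms of Eq. (5) reduce to $-\phi^2(\partial\boldsymbol\xi)^2/4f^2$. The on-shell amplitudes for optical-to-optical and optical-to-acoustic pairs are

$$T_{oo}=\frac{s+4m^2}{f^2},\qquad T_{oa}=\frac{s}{f^2}.\tag{7}$$

One-loop corrections (Appendix A) give the gap, and the stiffness $\rho_b$ and transverse susceptibility $\chi_b$ of the bilayer:

$$\Delta=m(1+\epsilon),\qquad\rho_b=2\rho(1+\epsilon),\qquad\chi_b=\frac{2\rho}{c^2}(1+\epsilon),\qquad\epsilon\equiv\frac{\Delta}{8\pi\rho}.\tag{8}$$

The relative errors are $O(\epsilon^2)$. With the spin-wave relation $M^2c^2=8\rho^2$, the gap formula agrees to this order with Eq. (8) of Ref. [4]. From here on, $\epsilon$ always contains the physical gap and the single-layer stiffness.

## III. The Raman Intensity for Non-Resonant Light

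### A. Free Magnons

Let $\Pi(\Omega)$ be the retarded correlator of $\frac12m^2\phi^2$ at zero momentum, so that $I=\mathrm{Im}\,\Pi/\pi c^2$. With $x=\Omega/2\Delta$, the two-magnon loop is

$$B=\int\!\frac{d^3k}{(2\pi)^3}\frac1{(k^2+\Delta^2)((q-k)^2+\Delta^2)}\bigg|_{q^2=-(\Omega+i0)^2}=\frac{\ell}{16\pi\Delta x},\qquad\ell=\ln\frac{1+x}{1-x}.\tag{9}$$

For $x>1$, $\mathrm{Im}\,\ell=\pi$ and $\mathrm{Im}\,B=1/8\Omega$. The corresponding massless loop equals $i/8\Omega$.

At leading order $\Pi=\Delta^4B$, and

$$I=\frac{I_0}{x}\,\Theta(x-1),\qquad I_0=\frac{\Delta^3}{16\pi c^2}.\tag{10}$$

This is the step of Ref. [2], expressed through the exact gap and velocity.

### B. Interacting Magnons away from Threshold

The first correction to $\Pi$ consists of the self-energy insertions and a chain of two loops. Appendix A shows that all tadpole terms cancel when $m$ is replaced by $\Delta$. Up to a real constant,

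$$\Pi=\Delta^4\left[B+\frac{\Omega^2+4\Delta^2}{2f^2}B^2\right].\tag{11}$$

At fixed $x>1$ this gives

$$I=\frac{I_0}{x}\left[1+\epsilon\left(x+\frac1x\right)\ln\frac{x+1}{x-1}+O(\epsilon^2)\right].\tag{12}$$

For $x<1$ only acoustic magnons can be emitted. They are produced through a virtual optical pair. The vertex $-\phi^2(\partial\boldsymbol\xi)^2/4f^2$ does not depend on the loop momentum, so the pair amplitude is $\frac12\Delta^2BT_{oa}=\frac12\Delta^2\epsilon x\ell$. Direct emission through the $p^4$ terms is smaller by one more power of $\epsilon$. Hence, at fixed $x<1$,

$$I=\frac{I_0}{4}\,\epsilon^2x\,\ln^2\!\frac{1+x}{1-x}\,[1+O(\epsilon)].\tag{13}$$

### C. The Threshold Region

Both expansions fail when $\epsilon\ell\sim1$. Put $E=2\Delta-\Omega-i0$ and $L=\ln(4\Delta/E)$, so that $B\simeq L/16\pi\Delta$. We sum the logarithms by the standard method for low-energy scattering in two dimensions [12].

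A factor $L$ arises when a graph passes through a state of two optical magnons with small relative momentum $\mathbf p$, from the integral $\int d^2p/(E+p^2/\Delta)$. Split each such loop into two parts. In the first, the adjacent irreducible subgraphs are replaced by their on-shell values at $\mathbf p=0$, and the integral gives $B$. The second part is the remainder.

The remainder has a finite limit as $E\to0$. The least regular term in the subgraphs comes from exchange of two acoustic magnons and is linear in the momentum transfer (Appendix B). The subtracted integral therefore converges, and approaches its limit as $|E|^{1/2}$, up to logarithms.

Additional soft acoustic magnons do not change this conclusion. They enter Eq. (4) through derivatives and in pairs, and each pair brings a phase-space factor of order $(E/\rho)^2$.

Summing the geometric series in the first parts gives

$$\Pi=\bar\Pi+\frac{\bar F^2B}{1-\frac12\bar TB}.\tag{14}$$

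The barred quantities are sums of all graphs with only the remainders kept. They have ordinary expansions in $\epsilon$, with coefficients that stay finite at threshold.

Comparison with Eq. (11) gives $\bar F=\Delta^2[1+O(\epsilon^2)]$. The term $\mathrm{Im}\,\bar T=T_{oa}^2/16\Omega$ accounts for all of Eq. (13). It follows that $\mathrm{Im}\,\bar F/\Delta^2$ and $\mathrm{Im}\,\bar\Pi/\Delta^3$ are $O(\epsilon^3)$.

The pole of Eq. (14) lies at $L\sim1/\epsilon$. To locate it including the prefactor, we need $\bar T$ to one loop. The result of Appendix B is

$$g\equiv\frac{\bar T}{32\pi\Delta}=\epsilon\left[1+\frac\epsilon2+\frac{i\pi\epsilon}4+O(\epsilon^2)\right],\qquad\frac1g=\frac1\epsilon-\frac12-\frac{i\pi}4+O(\epsilon).\tag{15}$$

The condition $gL=1$ then gives

$$\boxed{\;\Omega_{\rm pole}=2\Delta-E_*e^{i\pi/4}[1+O(\epsilon)],\qquad E_*=4\sqrt e\,\Delta\,\exp\!\left(-\frac{8\pi\rho}{\Delta}\right).\;}\tag{16}$$

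The pole is reached by continuing through the acoustic cut below $2\Delta$. The binding energy and the half-width both equal $E_*/\sqrt2$.

The phase has a simple origin. It equals $\pi(T_{oa}/T_{oo})^2$ at threshold, and Eq. (7) fixes this ratio of amplitudes at $1/2$. Weakening $J_2$ reduces the attraction and the decay amplitude in the same proportion, so the resonance never becomes sharp.

The intensity near threshold is $I=(I_0/\pi)\,\mathrm{Im}[L/(1-gL)]$. We use the identity

$$\frac{L}{1-gL}=-\frac1g+\frac1{g^2(1/g-L)}$$

and set $\lambda=\ln(|\Omega-2\Delta|/E_*)$. For $\epsilon\to0$ at fixed $\lambda$,

$$I=\frac{4\rho^2\Delta}{c^2}\,\frac{\theta}{\lambda^2+\theta^2}\,[1+O(\epsilon)],\qquad\theta=\begin{cases}\pi/4,&\Omega<2\Delta,\\5\pi/4,&\Omega>2\Delta.\end{cases}\tag{17}$$

The main maximum lies at $2\Delta-E_*$ and has height $4I_0/\pi^2\epsilon^2$. A second maximum, five times lower, lies at $2\Delta+E_*$. At $\Omega=2\Delta$ itself, $|L|\to\infty$ and $I\to(I_0/\pi)\,\mathrm{Im}(-1/g)=I_0/4$. The step is thus replaced by a continuous cusp at one quarter of its height.

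Restoring the frequency dependence of Eq. (7) in Eq. (14) combines all these results:

$$\boxed{\;I(\Omega)=\frac{I_0}{\pi x}\,\mathrm{Im}\left[\frac1{\ell}-\epsilon\left(1+\frac\epsilon2\right)\frac{1+x^2}{2x}-\frac{i\pi}{4}\epsilon^2x^2\right]^{-1}.\;}\tag{18}$$

Its relative error is $O(\epsilon)$, uniformly on any bounded interval of $x>0$. Away from threshold this follows because Eq. (18) reproduces Eqs. (12) and (13). Near threshold, write

$$\mathrm{Im}\frac{L}{1-gL}=\frac{|L|^2\,\mathrm{Im}\,g+\mathrm{Im}\,L}{|g|^2\,|1/g-L|^2}.$$

Both terms in the numerator are nonnegative, and $|1/g-L|\geq\pi/4-O(\epsilon)$. By Eq. (15), each factor is therefore known to relative accuracy $O(\epsilon)$. The variation of the one-loop part of $\bar T$ changes $g$ by $O(\epsilon^2|1-x|^{1/2})$, up to logarithms. This is harmless, because $|1-x|$ is exponentially small wherever the denominator is small. The imaginary parts of $\bar F$ and $\bar\Pi$ add a relative error of at most $O(\epsilon)$.

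### D. The Lowest Frequencies

For $\Omega\to0$ we can drop the assumption that $J_2$ is small. Equation (2) describes absorption under a modulation $J_2\to J_2[1+\eta(t)]$. At low frequency, anywhere in the Néel phase, the only remaining field is $\mathbf n$. In the original units its Lagrangian is

$$\tfrac12\chi_b\,\dot{\mathbf n}^2-\tfrac12\rho_b(\nabla\mathbf n)^2,$$

with $\chi_b$ and $\rho_b$ evaluated at the instantaneous $J_2$. No nonconstant rotational invariant of $\mathbf n$ has fewer than two derivatives. Terms containing $\dot\eta$ are therefore of higher order.

The modulation changes the kinetic energy by $-\delta\chi_b/\chi_b$ and the gradient energy by $\delta\rho_b/\rho_b$, in relative terms. The pair-creation parts of these two energies are $\mp\sum_{\mathbf k,a}(\omega_k/4)\,b^\dagger_{\mathbf ka}b^\dagger_{-\mathbf ka}$, where $a=1,2$, $\omega_k=c_bk$ and $c_b^2=\rho_b/\chi_b$. The two contributions add, and the golden rule gives

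$$I=2\int\!\frac{d^2k}{(2\pi)^2}\,2\left(\frac{\gamma\omega_k}{4}\right)^2\delta(\Omega-2\omega_k),$$

that is,

$$\boxed{\;I(\Omega)=\frac{\gamma^2\,\Omega^3}{128\pi c_b^2}+O(\Omega^4),\qquad\gamma=\frac{\partial\ln(\rho_b\chi_b)}{\partial\ln J_2}.\;}\tag{19}$$

Rescattering and four-magnon emission cost further powers of $\Omega/\rho_b$. The cubic power is the one known for scalar probes [8]. Equation (19) supplies its coefficient for the bilayer, to all orders in $1/S$.

A term linear in $\Omega$ is excluded. The ladder of Ref. [2] keeps only the part of the interaction that conserves magnon number. That part is not rotationally invariant by itself, so it need not respect the constraint used here.

In linear spin-wave theory $\rho_b$ is independent of $J_2$ and $\chi_b\propto1/(4J_1+J_2)$. This gives $\gamma=-J_2/(4J_1+J_2)$, the dependence found for free magnons in Ref. [2]. At any finite $S$, however, Eq. (8) gives

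$$\gamma=\epsilon+O(\epsilon^2),\qquad\epsilon\propto\sqrt{J_2}.$$

Equation (19) then coincides with the limit $x\to0$ of Eq. (13). The acoustic continuum is thus of first order in $J_2$, and virtual optical pairs dominate over the direct vertex.

## IV. The Raman Intensity for Resonant Light

Near the charge-transfer gap the Raman operator is no longer $H-W$. We assume that the detuning or the damping of the intermediate electronic states is large compared with $\Delta$. The operator is then still a local spin singlet on the scales of interest.

At order $p^2$ there are three such $A_{1g}$ operators that create magnon pairs: the kinetic, gradient and interlayer energies. Their sum is the Hamiltonian. The general vertex can therefore be written as

$$\alpha\cdot\tfrac12m^2\phi^2+\beta\mathcal L,$$

where $\alpha$ and $\beta$ depend on the incident frequency and may be complex. The two terms in the resonant matrix element of Ref. [2] have this form at long wavelengths. Time reversal allows the real and imaginary parts of the vertex to be treated separately and their intensities added.

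On shell, $\frac12(\partial\boldsymbol\phi)^2+\frac12m^2\phi^2=\frac14\partial^2\phi^2$, and likewise for $\boldsymbol\xi$ without the mass term. So $\mathcal L$ creates either kind of pair with amplitude $\Omega^2/2$. Away from threshold, to leading order,

$$I=\frac{I_0}{x}\left[4|\beta|^2x^4+|\alpha+2\beta x^2|^2\,\Theta(x-1)\right].\tag{20}$$

The acoustic continuum is again cubic. The symmetry argument of Sec. III D shows that interactions cannot lower this power.

Near threshold Eq. (14) applies with the same $\bar T$, which is a property of the magnet alone. Now $\bar F=(\alpha+2\beta)\Delta^2+O(\epsilon\Delta^2)$ and $\mathrm{Im}\,\bar\Pi=O(\Delta^3)$, whereas the resonant term is of order $\Delta^3/\epsilon^2$. Provided that $\alpha+2\beta\neq0$, Eqs. (16) and (17) therefore remain valid, with Eq. (17) multiplied by $|\alpha+2\beta|^2$. Tuning the laser changes the strength of the line but, to leading order, not its position or shape.

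## V. Discussion

We have found that the low-energy $A_{1g}$ spectrum of a weakly coupled bilayer is fixed by $\Delta$, $\rho$ and $c$. It rises as $\Omega^3$, passes through a resonance of universal shape, and decreases as $1/\Omega$ well above $2\Delta$.

The interaction vertex of Ref. [2] provides a check. In its normalization, Eq. (7) corresponds to a threshold potential $-c^2T_{oo}/8\Delta^2=-c^2/2\rho$. At large $S$ this is $-4J_1$, and the conversion potential has magnitude $2J_1$. The symmetrized potential of Ref. [2] has exactly these limits as $J_2\to0$.

The analytic estimate of the peak in that paper retained only one term of the potential. It gave the exponent $2\pi\Delta/J_2=8\pi J_1/\Delta$ for $S=1/2$ and a very small width. With the same spin-wave constants, Eq. (16) gives $2\pi J_1/\Delta$ and a width comparable to the binding energy. The exact dependence on $\rho$ and the prefactor $4\sqrt e$ lie beyond the ladder approximation.

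For $S=1/2$, the published values $\rho=0.181J_1$, $c=1.659J_1$ and $M=0.307$ [13] give

$$\Delta\simeq1.70\sqrt{J_1J_2}\left[1+0.37\sqrt{J_2/J_1}\right].$$

For $J_1=120$ meV and $J_2=12$ meV, the values proposed in Ref. [2], this is about 72 meV, close to the neutron result [3]. Then $\epsilon\approx0.13$ and $E_*\approx0.2$ meV. These numbers carry higher-order corrections whose coefficients we have not calculated.

Spin anisotropy and the coupling between bilayers will probably blur a structure this narrow in YBCO. The logarithmic enhancement in Eq. (12) and the tail in Eq. (13) extend over a range of order $\Delta$ and should be more robust. The tail is of the kind whose absence from free-magnon theory was noted in Ref. [5], although the strong spin-orbit coupling of the iridate prevents a quantitative comparison.

The results hold for any short-range isotropic in-plane Hamiltonian with the same Néel order and lattice symmetries. They do require an interlayer coupling that is bilinear in the spins: a term $(\mathbf n_1\cdot\mathbf n_2)^2$ of order $J_2$ would change $T_{oo}$ and hence the exponent and phase. The limit is also not uniform in $S$. For large spin, $\epsilon\simeq\sqrt{J_2/J_1}/2\pi S$, and the loop corrections dominate the omitted terms only when $J_2/J_1\ll S^{-2}$.

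Finally, deleting the acoustic field from Eq. (4) and setting $f^2=\rho$ describes a single layer with weak easy-axis anisotropy. Appendix B then gives a true bound state with binding energy $4\sqrt e\,\Delta\,e^{-4\pi\rho/\Delta}$. Series and flow-equation studies lose this state in the continuum before the isotropic point [14]. According to our formula it stays bound, but by an exponentially small amount.

## Appendix A: Self-Energies and the Two-Loop Correlator

The massive tadpole is

$$G=\int\!\frac{d^3k}{(2\pi)^3}\frac1{k^2+m^2}=-\frac m{4\pi}\simeq-\epsilon f^2,$$

with $\langle\partial\phi_a\cdot\partial\phi_b\rangle=-m^2G\delta_{ab}$. Massless tadpoles vanish. One contraction in Eq. (5) adds

$$\frac G{2f^2}\left[(\partial\boldsymbol\phi)^2-m^2\phi^2-(\partial\boldsymbol\xi)^2\right]$$

to the quadratic Lagrangian. The optical propagator therefore has residue $Z=1+\epsilon$ and a pole at $\Delta^2=m^2(1+2\epsilon)$. The acoustic term is multiplied by $1+\epsilon$. This gives Eq. (8).

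Let $D_i=k_i^2+m^2$. Since $s+t+u=-\sum_ik_i^2$, the off-shell scalar projection of Eq. (6) is $(s+4m^2-\sum_iD_i)/f^2$. In the chain of two loops, each $D_i$ cancels one propagator and leaves $GB$. Thus

$$\frac{\Pi}{m^4}=Z^2B+\frac{(s+4m^2)B^2-4GB}{2f^2}=(1+4\epsilon)B+\frac{s+4\Delta^2}{2f^2}B^2.$$

Using $m^4(1+4\epsilon)=\Delta^4$ gives Eq. (11). At this order the $p^4$ terms add only a real constant.

There are two independent checks.

*Zero frequency.* The vacuum energy density from Eq. (4) is $e_0=-m^3/6\pi-m^2G^2/f^2$. Hence $-m^4\partial^2e_0/\partial(m^2)^2=m^3(1+4\epsilon)/8\pi$, which equals Eq. (11) at $\Omega=0$.

*High frequency.* For $\Delta\ll\Omega\ll J_1$ the layers fluctuate independently about slowly varying directions. At short distance $y$, each layer obeys

$$n^a(y)n^b(0)\to n^an^b+d\,(\delta^{ab}-n^an^b)+d^2n^an^b,\qquad d=\frac1{4\pi\rho|y|}.$$

The absorptive part of the correlator of $z=\mathbf n_1\cdot\mathbf n_2$ comes from the $d^2$ term, whose coefficient is $1+3\langle z^2\rangle$. Since $\langle z^2\rangle=1+8\epsilon$, we get $\mathrm{Im}\,\Pi=m^4(1+6\epsilon)/8\Omega$. This is the large-$x$ limit of Eq. (12).

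## Appendix B: The One-Loop Amplitude at Threshold

We first keep only optical lines and let $\boldsymbol\phi$ have $N$ components, which permits a further check. In one-loop terms $m$ and $\Delta$ need not be distinguished.

Consider an $s$-channel loop with momenta $k,k'$, inverse propagators $D,D'$, and on-shell external momenta $p_i$. Equation (6) decomposes into scalar ($S$), symmetric traceless ($T$) and antisymmetric ($A$) parts. Multiplied by $f^2$, these are

$$w_S-D-D',\qquad w_T-D-D',\qquad(k-k')\cdot(p_1-p_2),$$

where $w_S=(N-1)s+4m^2$ and $w_T=4m^2-s$.

With $q=k+k'$, shifting the integration variable gives $\int D/D'=-sG$ and

$$\int\frac{(k-k')_\mu(k-k')_\nu}{DD'}=C\left(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\right)+2G\,\frac{q_\mu q_\nu}{q^2}.$$

Taking the trace yields $C(s)=G-\frac12(4m^2-s)B(s)$. Including the symmetry factor $\frac12$, the loop contributes $X_I/f^4$ in channel $I$, where

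$$X_{S,T}=\tfrac12w_{S,T}^2B(s)-(2w_{S,T}+s)G,\qquad X_A=\tfrac12(t-u)\,C(s).\tag{B1}$$

Now take $N=2$, $s=4m^2$ and $t=u=0$. There are four optical contributions to $f^4T$.

1. **Direct loop.** Here $w_S=8m^2$, so $X_S=32m^4B-20m^2G$. The first term is $\frac12f^4T_{oo}^2B$, which Eq. (14) already sums.

2. **Crossed loops.** The $t$-channel tensor is
$$\tfrac12X_S\,\delta_{ac}\delta_{bd}+\tfrac12X_T(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd})+\tfrac12X_A(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{bc}),$$
with $s$ and $t$ exchanged in Eq. (B1). Its scalar projection is $\frac12X_S+X_T+\frac12X_A$. From $m^2B(0)=-G/2$ we get $X_S=X_T=-12m^2G$ and $X_A=4m^2G$. The $t$ and $u$ channels together give $-32m^2G$.

3. **Sextic vertex.** One contraction in $\phi^2(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2/2f^4$ gives
$$\frac G{2f^4}\left[(N+4)(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2+\phi^2(\partial\boldsymbol\phi)^2-m^2\phi^4\right].$$
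On shell, integration by parts replaces $\phi^2(\partial\boldsymbol\phi)^2$ by $-2(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2-m^2\phi^4$. The coefficient of $\delta_{ab}\delta_{cd}$ in the amplitude is then $G[(N+2)s+8m^2]/f^4$. Adding the crossed terms and projecting gives $64m^2G$.

4. **External legs.** The factor $Z^2=1-2G/f^2$ multiplies the tree amplitude $8\Delta^2/f^2$ and gives $-16m^2G$.

The contribution to $f^4\bar T$ is $(-20-32+64-16)\,m^2G=-4m^2G$.

It remains to add the acoustic loops. In the crossed channels, the massless version of these integrals gives terms proportional to $(-t)^{3/2}$ and $(s-u)(-t)^{1/2}$, and the same with $t\leftrightarrow u$. These vanish at threshold. The second is the term linear in momentum transfer used in Sec. III C. The direct acoustic loop gives $\frac12T_{oa}^2\,(i/8\Omega)=i\Delta^3/2f^4$. Altogether,

$$\bar T=\frac{8\Delta^2}{f^2}-\frac{4\Delta^2G}{f^4}+\frac{i\Delta^3}{2f^4}=\frac{8\Delta^2}{f^2}\left(1+\frac\epsilon2+\frac{i\pi\epsilon}4\right),$$

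which is Eq. (15).

We check the optical part in two ways.

*One component.* For $N=1$, the substitution $\phi=f\sin\vartheta$ gives the sine-Gordon model. All its tadpoles are absorbed in the mass, so the explicit $G$ terms must cancel. The three loops, the sextic vertex and the legs give $(-28+36-8)\,m^2G=0$, as required.

*Two magnons of equal spin.* In the traceless channel for $N=2$, the tree amplitude vanishes at threshold. The crossed projection is now $\frac12X_S-\frac12X_A$. The four contributions add to $(-4-16+16+0)\,m^2G/f^4=m^3/\pi f^4$.

The same number follows from the energy in a uniform magnetic field $h=m$. The classical energy is then independent of $\vartheta$, where $|\boldsymbol\phi|=f\sin\vartheta$. The fluctuation frequencies are $\sqrt{k^2+m^2\cos^2\vartheta}\pm m\cos\vartheta$, and their zero-point energy is $-m^3\cos^3\vartheta/6\pi$. Its quartic term, $-m^3\phi^4/16\pi f^4$, corresponds to the amplitude $m^3/\pi f^4$.

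## Appendix C: More than Two Layers

For an open stack of $n$ layers, let $\mu^2=J_2M^2c^2/\rho$. The action is $\frac\rho2\sum_{l,l'}\mathbf n_l\cdot(-\partial^2+\mathcal M^2)_{ll'}\mathbf n_{l'}$, where $\mathcal M^2$ is $\mu^2$ times the Laplacian of the chain of layers. Its modes have gaps $m_j=2\mu\sin(\pi j/2n)$ and wave functions

$$\psi_0=n^{-1/2},\qquad\psi_j(l)=\sqrt{2/n}\,\cos\!\left[\pi j(l-\tfrac12)/n\right].$$

Put $\mathbf n_l=(\boldsymbol\zeta_l/\sqrt\rho,\sqrt{1-\zeta_l^2/\rho})$. The quartic term is then $\zeta^2(-\partial^2+\mathcal M^2)\zeta^2/8\rho$. For the process $ij\to i'j'$, the coefficient of $\delta_{ab}\delta_{cd}$ is

$$\rho^{-1}\sum_rC_{ijr}C_{i'j'r}\,(s-m_r^2),\qquad C_{ijr}=\sum_l\psi_i\psi_j\psi_r.$$

For $n=2$ this reproduces Eq. (7) in a different parametrization.

For $n\geq3$ we need $C_{0jr}=\delta_{jr}/\sqrt n$ and $C_{112}=1/\sqrt{2n}$, with $C_{11r}=0$ for $r\neq0,2$. At the threshold $s=4\Delta^2$, with $\Delta=m_1$, the open channels of even mirror parity are $00$ and $02$. In units of $4\Delta^2/n\rho$, the scalar amplitudes are

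$$T_{11\to11}=2-\cos\frac\pi n,\qquad T_{11\to00}=1,\qquad T_{11\to02}=\frac1{\sqrt2}\sin^2\frac\pi{2n}.$$

Two-body phase space in two dimensions does not depend on the masses, and the channel with unlike magnons counts twice. The argument of Sec. III C then gives a pole at $2\Delta-E_ne^{i\theta_n}$, where

$$\ln\frac{\Delta}{E_n}=\frac{8\pi n\rho}{\Delta\,[2-\cos(\pi/n)]}+O(1),\qquad\theta_n=\pi\,\frac{1+\sin^4(\pi/2n)}{[2-\cos(\pi/n)]^2}+O(\epsilon).$$

The phase depends only on the number of layers. For a trilayer it is $17\pi/36$.
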